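# Confidence bands for Horvitz–Thompson estimators without asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design-based confidence bands for a population mean curve usually rest on a central limit theorem, which must be proved for each design and is false for some designs in use. We show that it can be replaced by a condition on entropy. Let $K$ be the Kullback–Leibler divergence of the design from Poisson sampling, $\Lambda$ the largest eigenvalue of the normalized covariance matrix of the inclusion indicators, $n$ the sample size and $N$ the population size. Suppose that $K=o(\sqrt n)$, or that the inclusion probabilities are bounded below and $(1+\Lambda)(1+K)=o(N)$. Then a calibrated bootstrap estimates the law of the supremum error of the Horvitz–Thompson estimator, whatever its shape, at a polynomial rate. The resulting bands have asymptotically exact coverage. Neither little-$o$ condition can be relaxed to a big-$O$ condition. For designs of arbitrary entropy, with bounded $\Lambda$ and inclusion probabilities bounded below, an independent supplementary sample of size $o(N)$ restores exact inference. Without it, consistent estimation can be impossible even when the indicators are independent up to any fixed order.

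## 1. Introduction

When a large population of signals can only be read through a probability sample, the mean curve is estimated by a weighted sample mean, and its precision is reported as a simultaneous band. Cardot, Degras and Josserand [4] justified such bands for noisy functional data by a functional central limit theorem (CLT) and a simulation of the Gaussian limit. Their theory takes the asymptotic normality of the scalar Horvitz–Thompson estimator as a hypothesis, their assumption (A5). The question of which designs allow valid bands is therefore left open.

Most work on this question verifies the CLT for one family of designs at a time. Hájek [17] treated rejective sampling, and Berger [1] treated designs whose divergence from rejective sampling tends to zero. Functional versions are given in [2, 3], and a pseudo-population bootstrap for designs close to rejective sampling is studied in [10]. Pivotal sampling and the Gram–Schmidt walk are covered in [7, 6], while the limit theory for the cube method in [11] relies on a conjecture.

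This programme cannot succeed in general, because normality can fail. Conditions on low-order inclusion probabilities do not imply it [8]. It also fails when samples are redrawn until they are well balanced, as in Fuller's procedure [16] and in rerandomization. Li, Ding and Rubin [18] found the non-Gaussian limit for the Mahalanobis acceptance rule. Wang and Li [23] let the acceptance probability tend to zero, provided it dominates the error of a multivariate normal approximation.

Our first contribution is a structure theorem that needs no description of the design. If the design has nearly maximal entropy, the law of the estimation error depends on the population only through its covariance under Poisson sampling and through $o(n)$ weighted totals. The weights are determined by the design, and they act as hidden balancing variables. Regression on known balancing variables appears in the formulas of Hájek [17], Deville and Tillé [12] and Li, Ding and Rubin [18]. We show that such variables always exist.

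The second contribution is a method of inference. The hidden totals and the Poisson covariance can be estimated from the sample. We fit an artificial population to these estimates and rerun the design on it. This gives asymptotically exact bands without a limit law, a limit covariance or positive joint inclusion probabilities. Under the design assumption (A1) of [4], it is enough that the entropy fall short of its maximum by $o(N)$. At any sampling fraction, the method covers every acceptance rule of Poisson probability $\exp\{-o(\sqrt n)\}$. The result also gives a precise form to the advice of Tillé and Wilhelm [22] that a design should be as random as its constraints permit.

Finally, we determine the limits of this approach. The entropy thresholds are sharp, and no condition on inclusion probabilities of a fixed order can replace them. Beyond the thresholds, a small independent supplement to the sample suffices.

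Several tools are borrowed. Conditioning on a random set of coordinates and applying the chain rule is the idea of the pinning lemma [20]; see also [15]. Reducing dimension through the second moment matrix of a score appears in [24]. Interpolation with a smoothed maximum follows [5, 9], and our use of the near orthogonality of two independent samples follows [14].

Section 2 defines the estimators, and Section 3 states the main results. Section 4 contains examples and lower bounds, and Section 5 discusses what remains open. All proofs are in the Appendix.

## 2. Notations and estimators

Let $U=\{1,\dots,N\}$. Unit $k$ carries a deterministic curve $X_k$ on $[0,1]$, and the target is $\mu_N=N^{-1}\sum_kX_k$. We write $X=(X_1,\dots,X_N)$. A sample $s$ is drawn from a known design $p$, and $I_k=1\{k\in s\}$.

Fix $\nu\in(0,1/2)$, and let $\mathbf H$ be the Hilbert space with norm
$$
\|x\|^2=\int_0^1x(t)^2\,dt+\int_0^1\!\!\int_0^1\frac{|x(t)-x(t')|^2}{|t-t'|^{2+2\nu}}\,dt\,dt'.
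$$
By the Sobolev embedding [13, Theorem 8.2],
$$
\|x\|_\infty\le C\|x\|,\qquad |x(t)-x(t')|\le C\|x\|\,|t-t'|^\nu. \tag{1}
$$
Let $\mathcal X$ be the set of populations with $\max_k\|X_k\|\le B$, where $B$ is a known bound.

### 2.1. The Horvitz–Thompson estimator and two indices of the design

Let $\pi_k\in(0,1)$ and $n=\sum_k\pi_k$. In the main case $\pi_k=\mathbb P(k\in s)$, but the results also hold for working values that differ from the true inclusion probabilities. Put
$$
\widehat\mu_N=\frac1N\sum_{k\in s}\frac{X_k}{\pi_k},\qquad a_k=\frac{\sqrt n\,X_k}{N\pi_k},\qquad
T_X=\sqrt n(\widehat\mu_N-\mu_N)=\sum_k(I_k-\pi_k)a_k .
$$
For a shape function $w\ge1$, let $\|x\|_w=\sup_t|x(t)|/w(t)$. A band of shape $w$ requires the distribution function $F_X$ of $\|T_X\|_w$. We compare distribution functions in the Lévy distance
$$
d(F,F')=\inf\{u>0:\ F(c-u)-u\le F'(c)\le F(c+u)+u\ \text{ for all }c\}.
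$$

Let $p^\circ$ be the Poisson design with probabilities $\pi_k$. The two indices are
$$
K=\sum_sp(s)\log\frac{p(s)}{p^\circ(s)},\qquad
\Lambda=\lambda_{\max}(M),\quad M_{kl}=\frac{\mathbb E(I_k-\pi_k)(I_l-\pi_l)}{\sqrt{\pi_k\pi_l}} .
$$
When the $\pi_k$ are the true inclusion probabilities, $K$ is the entropy of $p^\circ$ minus the entropy of $p$. The covariance function of $T_X$ under Poisson sampling is
$$
\Gamma_X(t,t')=\sum_k\pi_k(1-\pi_k)a_k(t)a_k(t').
$$

### 2.2. Estimation of the sampling distribution

The procedure has two versions. In the *general version* we set $L=1+K$. In the *dense version*, intended for $\pi_k$ bounded below, we set $L=1+\Lambda$. In both,
$$
\varepsilon=\frac{L(1+K)}n,\qquad \tau=\varepsilon^{1/12},\qquad \theta=\tau^4,\qquad \rho=1-\theta .
$$
We assume throughout Sections 2.2–3.3 that $\tau\le1/2$.

Let $R\subset U$ contain each unit independently with probability $\rho$, independently of $s$, and let $R_k=1\{k\in R\}$. Define the conditional inclusion probabilities
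$$
q_k=\mathbb P\big(I_k=1\mid R,\ (I_l)_{l\in R\setminus\{k\}}\big).
$$
Put $\delta_k=R_k(q_k-\pi_k)$ in the dense version and $\delta_k=R_k(q_k-\pi_k)1\{q_k\le2\pi_k\}$ in the general version. The matrix $Q_{kl}=\mathbb E(\delta_k\delta_l)$ involves no population values. It defines a Hilbertian seminorm on $\mathbf H^N$:
$$
\|y\|_Q^2=\sum_{k,l}Q_{kl}\langle y_k,y_l\rangle=\mathbb E\Big\|\sum_k\delta_ky_k\Big\|^2 .
$$

A *surrogate* is a pair $(X',\gamma)$, where $X'\in\mathcal X$ and $\gamma$ is the covariance function of a centered Gaussian element $G$ of $\mathbf H$. We require
$$
\sum_k\pi_k(1-\pi_k)\|a_k'\|^2+\mathbb E\|G\|^2\le B^2/c_0 ,
$$
where $a'$ is formed from $X'$ as $a$ is from $X$, and $c_0$ is the constant in (A1) below. Under (A1), $(X,0)$ and $(0,\Gamma_X)$ are surrogates for every $X\in\mathcal X$. Let $F_{X',\gamma}$ be the distribution function of $\|T_{X'}+G\|_w$, with $G$ independent of the sample.

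From the data, compute
$$
\widehat a_k=I_ka_k/\pi_k,\qquad \widehat\Gamma(t,t')=\sum_{k\in s}(1-\pi_k)a_k(t)a_k(t').
$$
Choose a surrogate $(X^*,\gamma^*)$ that minimizes, to within $\tau$,
$$
D(X',\gamma)=\frac{\|a'-\widehat a\|_Q}{\tau}+\frac{\log(eL/\tau)}{\tau^2}\,\big\|\Gamma_{X'}+\gamma-\widehat\Gamma\big\|_\infty. \tag{2}
$$
The *calibrated bootstrap* estimator of $F_X$ is $\widehat F=F_{X^*,\gamma^*}$. It is simulated by drawing new samples from $p$, computing the estimation error in the population $X^*$, and adding a Gaussian process with covariance $\gamma^*$.

The minimization is a convex problem in the variables $(X',\Gamma_{X'}+\gamma)$. One may instead restrict it to $\gamma=0$, which gives a pure pseudo-population bootstrap with the same guarantees.

## 3. Asymptotic theory

All quantities may depend on $N$. Constants $C$ depend only on $c_0$, $B$ and $\nu$, unless stated otherwise.

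- **(A1)** (*Weights*) For a constant $c_0>0$ and all $k$, $\pi_k\ge c_0n/N$ in the general version, and $\pi_k\ge c_0$ in the dense version.
- **(A2)** (*Trajectories*) $X\in\mathcal X$.
- **(A3)** (*Entropy*) $\varepsilon\to0$ as $N\to\infty$.

Assumption (A2) holds, for suitable $\nu$ and $B$, when the curves are uniformly bounded and uniformly Hölder of order greater than $1/2$, as in [4]. Assumption (A3) means
$$
(1+K)/\sqrt n\to0\quad\text{(general version)},\qquad (1+\Lambda)(1+K)/N\to0\quad\text{(dense version)}.
$$
The design assumption of [4] includes $\pi_k\ge c$ and $|\pi_{kl}-\pi_k\pi_l|\le C/n$ for $k\ne l$. The absolute row sums of $M$ are then bounded, so $\Lambda$ is bounded and (A3) reduces to $K=o(N)$.

### 3.1. What the sampling distribution depends on

The first result is a finite-sample comparison between two populations sampled by the same design.

**Theorem 1.** *Assume (A1)–(A2). For every surrogate $(X',\gamma)$ and every $w\ge1$,*
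$$
d(F_X,F_{X',\gamma})\le C\Big\{\tau+\frac{\|a-a'\|_Q}{\tau}+\frac{\log(eL/\tau)}{\tau^2}\big\|\Gamma_X-\Gamma_{X'}-\gamma\big\|_\infty\Big\}. \tag{3}
$$

The entropy controls the trace of $Q$ after normalization, so only a few directions matter in $\|\cdot\|_Q$.

**Corollary 1.** *Assume (A1). There are $r\le1+n\varepsilon^{1/3}$ vectors $z_1,\dots,z_r\in\mathbb R^N$, not depending on the population, with the following property. If $X\in\mathcal X$ and a surrogate $(X',\gamma)$ satisfy*
$$
\sum_kz_{ik}X_k=\sum_kz_{ik}X_k'\quad(i=1,\dots,r),\qquad \Gamma_X=\Gamma_{X'}+\gamma,
$$
*then $d(F_X,F_{X',\gamma})\le C\varepsilon^{1/12}$.*

Take $X'=0$ and $\gamma=\Gamma_X$. The Gaussian approximation then holds for every population orthogonal to the $z_i$. More generally, if $X'$ is a regression fit on the $z_i$ that satisfies the hypotheses, the residuals contribute an independent Gaussian process. Any departure from normality comes from the fitted part.

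The proof of Theorem 1 has three steps. We discard the units outside $R$, which changes the error little and makes the $q_k$ close to the $\pi_k$ on average. We then move linearly from $X$ to $X'$, adding Gaussian noise so that the Poisson covariance also changes linearly. Finally, we integrate by parts in each $I_k$ given the other retained indicators. The only first-order term left is $\sum_k(q_k-\pi_k)R_k(a_k'-a_k)$, which $Q$ measures.

### 3.2. Uniform consistency of the calibrated bootstrap

**Theorem 2.** *Under (A1),*
$$
\sup_{X\in\mathcal X}\ \mathbb E\Big(\sup_{w\ge1}d(\widehat F,F_X)\Big)\le C\varepsilon^{1/12}.
$$

The theorem does not require $F_X$ to converge, or even to be tight. Some joint inclusion probabilities may be zero, and the sample size may be fixed or random. If working values of the $\pi_k$ make $\widehat\mu_N$ biased, the bias is part of $T_X$ and the bootstrap reproduces it.

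### 3.3. Confidence bands

Since $F_X$ may have atoms, exact coverage needs a vanishing randomization. Let $\eta=\eta_N>0$, and let $V$ be uniform on $[0,1]$ and independent of everything else. Let $\widehat c$ be the smallest solution of
$$
\frac1\eta\int_{c}^{c+\eta}\widehat F(y)\,dy=1-\alpha ,
$$
and consider the band
$$
\Big\{\Big[\widehat\mu_N(t)\pm(\widehat c+\eta V)\frac{w(t)}{\sqrt n}\Big],\ t\in[0,1]\Big\}. \tag{4}
$$
It is empty if its radius is negative. Write $c_X(\beta)$ for the $\beta$-quantile of $F_X$.

**Corollary 2.** *Assume (A1)–(A3), $\eta\to0$ and $\varepsilon^{1/12}/\eta\to0$. Uniformly in $X\in\mathcal X$, the band (4) contains $\mu_N$ with probability $1-\alpha+o(1)$. Moreover, with probability tending to one,*
$$
c_X(1-\alpha-\eta)-2\eta\ \le\ \widehat c+\eta V\ \le\ c_X(1-\alpha+\eta)+2\eta .
$$

The band thus matches, up to these vanishing terms, the band that one would use if $F_X$ were known.

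When the curves are measured with noise at discrete times, only reconstructions $\widehat X_k$ are available. We require the following of them.

- **(A4)** (*Reconstruction*) The family $(\widehat X_k)_{k\in U}$ is independent of $s$, $N^{-1}\sum_k\mathbb E\|\widehat X_k-X_k\|_{L^2}^2\to0$, and $\sqrt n\,\|N^{-1}\sum_{k\in s}(\widehat X_k-X_k)/\pi_k\|_\infty\to0$ in probability.

For local linear smoothers under the assumptions (A1)–(A4) of [4] and the bandwidth conditions of its Theorem 1, this follows from the bias and error estimates in the proof of that theorem. Those estimates do not use the CLT. Let $\check X_k$ be the $L^2$ projection of $\widehat X_k$ onto the closed convex set $\{x:\|x\|\le B\}$.

**Corollary 3.** *Assume (A1)–(A4) and that $\Lambda$ is bounded. Use $\widehat X_k$ in $\widehat\mu_N$ and $\check X_k$ in (2). Replace $w$, if desired, by an estimate $\widehat w\ge1$ with $\|1/\widehat w-1/w\|_\infty\to0$ in probability. If $\eta\to0$ slowly enough, the conclusions of Corollary 2 hold along the given sequence of populations.*

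### 3.4. Designs of arbitrary entropy

Designs with strong local dependence, such as selecting one unit from each of $N/2$ pairs, have $K$ of order $N$. They can be handled with a few additional observations.

**Theorem 3.** *Suppose that $\pi_k\ge c_0$ and that $\Lambda$ is bounded. Suppose also that $X_k$ is observed on an independent Bernoulli sample of rate $f_N$, where $f_N\log N\to\infty$. Then there is a data-based population $X^*\in\mathcal X$ such that $\widehat F=F_{X^*}$ satisfies*
$$
\sup_{X\in\mathcal X}\ \mathbb E\Big(\sup_{w\ge1}d(\widehat F,F_X)\Big)\to0 .
$$
*The conclusions of Corollary 2 hold if $\eta\to0$ slowly enough.*

One may take $f_N=(\log N)^{-1/2}$, so that the supplement is negligible relative to the sample. In particular, every design satisfying assumption (A1) of [4] then admits asymptotically exact bands.

## 4. Examples and lower bounds

### 4.1. Two classes of designs

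*Acceptance rules.* Draw Poisson samples until one belongs to a prescribed family $\mathcal A$, and keep the initial probabilities as weights. Then
$$
K=\log\{1/p^\circ(\mathcal A)\}.
$$
Requiring the sample size to equal an integer $n$ costs only $O(\log n)$. The family $\mathcal A$ may in addition impose balance on any number of variables, by any criterion. Under (A1)–(A2), Corollary 2 applies whenever $\log\{1/p^\circ(\mathcal A)\}=o(\sqrt n)$. The true inclusion probabilities are not needed as weights.

*Algorithms run in random order.* Suppose that the auxiliary variables divide $U$ into $H$ cells of sizes $N_h$, and that $\pi_k=\pi_h\in[c_0,1-c_0]$ on cell $h$. Any algorithm that uses only these variables, and is run on a randomly ordered list, gives a design invariant under permutations within cells. Hence $p(s)\le\prod_h\binom{N_h}{n_h}^{-1}$, where $n_h$ is the number of units selected in cell $h$.

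Write $\mathrm{kl}$ for the divergence between Bernoulli laws. The standard lower bound for binomial probabilities and the inequality $\mathrm{kl}(x,\pi)\le(x-\pi)^2/\{\pi(1-\pi)\}$ give
$$
K\le\sum_h\big\{\log(N_h+1)+N_h\,\mathbb E\,\mathrm{kl}(n_h/N_h,\pi_h)\big\}\le H\log(1+N/H)+\Lambda H/c_0 .
$$
If $\Lambda$ is bounded, (A3) therefore holds as soon as $H=o(N)$.

### 4.2. Sharpness of the conditions

Take $B=1$, $w=1$ and true inclusion probabilities $\pi_k=1/2$. Call the sampling distribution *inestimable* if there is a constant $c>0$ such that, for all large $N$, every estimator $\widetilde F$ based on $s$ and $(X_k)_{k\in s}$ satisfies
$$
\sup_{X\in\mathcal X}\mathbb P\{d(\widetilde F,F_X)\ge c\}\ge1/2 .
$$

**Theorem 4.**

*(a) Let $N$ be even and let $m=m_N$ be integers with $1\le m\le\sqrt N/2$. There are fixed-size designs with $\Lambda=m$ and $K\le CN/m$ whose sampling distribution is inestimable. For these designs, any confidence interval for $\mu_N(0)$ with coverage at least $1-\alpha$ on $\mathcal X$ has length at least $1/(3\sqrt n)$, with probability at least $3/16-2\alpha$, at some population for which $T_X\equiv0$.*

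*(b) Fix $r\ge2$ and let $N$ run through the powers of $2$. There are designs, of random size, under which any $r$ of the indicators are independent and whose sampling distribution is inestimable.*

Part (a) shows that $(1+\Lambda)(1+K)=O(N)$ is not sufficient, however the product is divided between the two indices in this range. Taking $m$ of order $\sqrt N$ shows that $K=O(\sqrt n)$ is not sufficient either.

In part (b), all inclusion probabilities of order at most $r$ equal those of Poisson sampling, and $\Lambda=1/2$. Such conditions therefore cannot replace (A3), and the supplement cannot be removed from Theorem 3.

## 5. Concluding remarks

The entropy of a design, together with one eigenvalue, gives a sharp sufficient condition for the sampling distribution to be estimable. Normality holds away from a small set of hidden balancing variables, and the effect of these variables can be recovered by simulating the design.

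The results are statistical rather than computational. Evaluating $Q$ requires conditional inclusion probabilities, which may be expensive to obtain, and Theorem 3 is an existence result. We do not expect the exponent $1/12$ to be optimal. Accuracy is measured on the scale $n^{-1/2}$: if a design makes $T_X$ tend to zero for a particular population, the band has width $o(n^{-1/2})$, but its width need not be proportional to the true error. Efficient algorithms, optimal rates, and a version of Theorem 3 for vanishing sampling fractions remain open.

## Appendix

Put $b=B/(c_0\sqrt n)$ and $\kappa=(1+K)/\theta$. Under (A1)–(A2), $\|a_k\|\le b$ and $nb^2\le C$. The definitions in Section 2.2 give
$$
\frac\kappa n=\frac{\tau^8}L,\qquad \frac1n\le\frac{1+K}{n}=\frac{\tau^{12}}L, \tag{5}
$$
and, in the general version, $(1+K)/\sqrt n=\tau^6$. Let $\omega_k=R_k(q_k-\pi_k)-\delta_k$, which vanishes in the dense version.

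**Lemma 1.** *Under (A1),*
$$
\sum_k\frac{Q_{kk}}{\pi_k}\le C\kappa,\qquad b\sum_k\mathbb E|\omega_k|\le C\tau^2,\qquad \sum_k\mathbb E|q_k-\pi_k|\le C\sqrt{n\kappa},
$$
*and $\sum_k\mathbb EI_k=\sum_k\mathbb Eq_k\le Cn$.*

*Proof.* Give the units independent uniform marks in $[0,1]$, and reveal the indicators in the order of the marks. The chain rule for relative entropy gives
$$
K=\sum_k\int_0^1g_k(v)\,dv .
$$
Here $g_k(v)$ is the mean of $\mathrm{kl}(q_k(v),\pi_k)$, and $q_k(v)$ is the conditional probability of $k\in s$ given the other units with marks below $v$ and their indicators. The process $q_k(v)$ is a martingale in $v$, and $\mathrm{kl}$ is convex, so $g_k$ is nondecreasing. Integrating over $[\rho,1]$ yields
$$
\sum_k\mathbb E\,\mathrm{kl}(q_k,\pi_k)=\sum_kg_k(\rho)\le K/\theta\le\kappa. \tag{6}
$$

The second derivative of $x\mapsto\mathrm{kl}(x,\pi)$ is at least $1/x$, so
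$$
\mathrm{kl}(q,\pi)\ge\frac{(q-\pi)^2}{2\max(q,\pi)}. \tag{7}
$$
If $q\le2\pi$ or $\pi\ge c_0$, this gives $(q-\pi)^2/\pi\le C\,\mathrm{kl}(q,\pi)$, which proves the first bound. If $q>2\pi$, it gives $q-\pi\le4\,\mathrm{kl}(q,\pi)$. In the general version we therefore have $b\sum_k\mathbb E|\omega_k|\le4b\kappa\le C\tau^2$.

Considering the two cases together, $|q-\pi|\le2\sqrt{\pi\,\mathrm{kl}(q,\pi)}+4\,\mathrm{kl}(q,\pi)$. The last two bounds follow from (6), the Cauchy–Schwarz inequality and $\kappa\le n$. ∎

**Lemma 2.** *Let $y_1,\dots,y_N$ belong to a Hilbert space, with $\max_k\|y_k\|\le\beta$ and $\sum_k\pi_k\|y_k\|^2\le\sigma^2$. Then $Y=\|\sum_k(I_k-\pi_k)y_k\|$ satisfies*
$$
\mathbb EY^2\le\Lambda\sigma^2,\qquad \mathbb EY\le C\{\sigma\sqrt{1+K}+\beta(1+K)\}.
$$

*Proof.* The matrix $P_{kl}=\sqrt{\pi_k\pi_l}\langle y_k,y_l\rangle$ is positive semidefinite, so $\mathbb EY^2=\operatorname{tr}(MP)\le\Lambda\operatorname{tr}P$.

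For independent centered Hilbert-valued variables $Y_k$, Pinelis and Sakhanenko [21] proved that
$$
\mathbb E\cosh\Big(\lambda\Big\|\sum_kY_k\Big\|\Big)\le\prod_k\mathbb E\big(e^{\lambda\|Y_k\|}-\lambda\|Y_k\|\big).
$$
Under $p^\circ$ and for $0<\lambda\le1/\beta$, this implies $\mathbb E^\circ e^{\lambda Y}\le2e^{\lambda^2\sigma^2}$. The variational inequality for relative entropy then gives
$$
\lambda\,\mathbb EY\le K+\log\mathbb E^\circ e^{\lambda Y}\le K+\log2+\lambda^2\sigma^2 .
$$
Take $\lambda=\min(\sqrt{1+K}/\sigma,\ 1/\beta)$. ∎

**Proof of Theorem 1.** Denote the expression in braces in (3) by $\Delta$. Put $Y_0=T_X$ and $Y_1=T_{X'}+G$. Lemma 2 gives $\mathbb E\|Y_i\|\le C\sqrt L$, using its first bound in the dense version and its second in the general version.

*Discretization and thinning.* Divide $[0,1]$ into $m=\lceil(\sqrt L/\tau^2)^{1/\nu}\rceil$ equal intervals. Choose a point $t_j$ in the $j$th interval, and let $w_j$ be the infimum of $w$ there. Define $A:\mathbf H\to\mathbb R^{2m}$ by $Ax=(\pm x(t_j)/w_j)_{j\le m}$. By (1),
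$$
|Ax|_\infty\le C\|x\|,\qquad \big|\,\|x\|_w-\max Ax\,\big|\le Cm^{-\nu}\|x\| ,
$$
where $\max$ denotes the largest coordinate. Set
$$
\widetilde Y_0=\frac1\rho\sum_kR_k(I_k-\pi_k)a_k,\qquad
\widetilde Y_1=\frac1\rho\sum_kR_k(I_k-\pi_k)a'_k+\frac G{\sqrt\rho}.
$$
Conditioning on the sample and using Lemma 1,
$$
\mathbb E\|\widetilde Y_0-Y_0\|^2=\frac\theta\rho\sum_k\mathbb E(I_k-\pi_k)^2\|a_k\|^2\le C\tau^4 .
$$
The same bound holds for $\widetilde Y_1-Y_1$, since $\rho^{-1/2}-1\le C\theta$. Therefore
$$
\mathbb P\big(\big|\,\|Y_i\|_w-\max A\widetilde Y_i\,\big|>\tau\big)\le C\tau,\qquad i=0,1. \tag{8}
$$

*Test functions.* Put $\ell=\log(2m)$, so that $\ell\le C\log(eL/\tau)$. Let $\lambda=\ell/\tau$ and $S(z)=\lambda^{-1}\log\sum_je^{\lambda z_j}$. Then $\max z\le S(z)\le\max z+\tau$. The sums of the absolute partial derivatives of $S$ of orders one, two and three are at most $1$, $2\lambda$ and $6\lambda^2$.

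Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $c\in\mathbb R$, let $\Phi(z)=\chi\{(S(z)-c)/\tau\}$. Then
$$
1\{\max z\le c\}\le\Phi(z)\le1\{\max z\le c+2\tau\}. \tag{9}
$$
If $D_j$ is the supremum of the sum of the absolute partial derivatives of $\Phi$ of order $j$, then
$$
D_1\le C/\tau,\qquad D_2\le C\ell/\tau^2,\qquad D_3\le C\ell^2/\tau^3 .
$$

*Interpolation.* Write
$$
v_k=\pi_k(1-\pi_k),\qquad x_k=\rho^{-1}Aa_k,\qquad h_k=\rho^{-1}A(a_k'-a_k),\qquad x_k(u)=x_k+uh_k .
$$
For $u\in[0,1]$, both $h_k$ and $x_k(u)$ have maximum norm at most $Cb$. Let $G_1$ be a centered Gaussian vector, independent of all the rest, with covariance $\Sigma_1=\rho\sum_kv_kh_kh_k^\top$. Let $G_2=\rho^{-1/2}AG$, with covariance $\Sigma_2$. Define
$$
W(u)=\sum_kR_k(I_k-\pi_k)x_k(u)+\sqrt{u(1-u)}\,G_1+\sqrt u\,G_2 ,
$$
so that $W(0)=A\widetilde Y_0$ and $W(1)=A\widetilde Y_1$. Put $\psi(u)=\mathbb E\Phi(W(u))$. Gaussian integration by parts gives, for $0<u<1$ and $W=W(u)$,
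$$
\psi'(u)=\sum_k\mathbb E\big[R_k(I_k-\pi_k)\,h_k^\top\nabla\Phi(W)\big]
+\tfrac12\,\mathbb E\big\langle(1-2u)\Sigma_1+\Sigma_2,\nabla^2\Phi(W)\big\rangle. \tag{10}
$$
In the first sum, split $I_k-\pi_k$ into $q_k-\pi_k$ and $I_k-q_k$.

*The terms in $q_k-\pi_k$.* Since $R_k(q_k-\pi_k)=\delta_k+\omega_k$, their total is at most, in absolute value,
$$
CD_1\Big(\mathbb E\Big\|\sum_k\delta_k(a_k'-a_k)\Big\|+b\sum_k\mathbb E|\omega_k|\Big)
\le\frac C\tau\big(\|a-a'\|_Q+\tau^2\big)\le C\Delta. \tag{11}
$$

*The terms in $I_k-q_k$.* Let $\mathcal F_k$ be generated by $R$, $G_1$, $G_2$ and $(I_l)_{l\in R\setminus\{k\}}$. Given $\mathcal F_k$, the variable $I_k$ is Bernoulli with parameter $q_k$. On $\{k\in R\}$ we have $W=W_k+I_kx_k(u)$, with $W_k$ measurable for $\mathcal F_k$. On this event,
$$
\mathbb E\big[(I_k-q_k)\nabla\Phi(W)\mid\mathcal F_k\big]
=q_k(1-q_k)\int_0^1\nabla^2\Phi\big(W_k+yx_k(u)\big)\,x_k(u)\,dy .
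$$
The argument of the Hessian is within $Cb$ of $W$ in maximum norm. Replacing it by $W$ therefore changes the sum over $k$ by at most $CD_3b^3\sum_k\mathbb Eq_k\le CD_3/\sqrt n$. What remains is
$$
\mathbb E\Big\langle\sum_kR_kq_k(1-q_k)\,h_kx_k(u)^\top,\ \nabla^2\Phi(W)\Big\rangle .
$$

We now replace $q_k(1-q_k)$ by $v_k$. By Lemma 1, the cost is at most $CD_2b^2\sqrt{n\kappa}\le CD_2\sqrt{\kappa/n}$.

Next we replace $R_k$ by $\rho$. By (1), every entry of $\sum_k(R_k-\rho)v_kh_kx_k(u)^\top$ is bounded by $C$ times the $\mathbf H\otimes\mathbf H$ norm of
$$
\sum_k(R_k-\rho)v_k\,(a_k'-a_k)\otimes\{a_k+u(a_k'-a_k)\}.
$$
The summands are independent and centered, so this norm has mean at most $Cb^2(\sum_kv_k^2)^{1/2}\le C/\sqrt n$. The cost is at most $CD_2/\sqrt n$.

By (5), the three replacement errors add up to at most
$$
C\Big(\frac{\ell^2\tau^3}{\sqrt L}+\frac{\ell\tau^2}{\sqrt L}\Big)\le C\tau, \tag{12}
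$$
because $\tau\log(eL/\tau)\le CL^{1/4}$.

*Cancellation.* The symmetric part of $\rho\sum_kv_kh_kx_k(u)^\top$ equals
$$
\frac\rho2\sum_kv_k\big\{x_k(1)x_k(1)^\top-x_kx_k^\top\big\}-\frac{1-2u}2\,\Sigma_1 .
$$
Its last term cancels the term containing $\Sigma_1$ in (10). After adding $\Sigma_2/2$, we are left with a matrix whose entries are
$$
\pm\frac{(\Gamma_{X'}+\gamma-\Gamma_X)(t_i,t_j)}{2\rho w_iw_j}.
$$
Its contribution is at most $CD_2\|\Gamma_{X'}+\gamma-\Gamma_X\|_\infty\le C\Delta$. Together with (11) and (12), this proves $|\psi(1)-\psi(0)|\le C\Delta$, uniformly in $c$.

Combining this bound with (8) and (9) gives $F_X(c)\le F_{X',\gamma}(c+4\tau)+C\Delta$ for every $c$. The same inequality holds with the two functions exchanged, which proves (3). ∎

**Proof of Corollary 1.** The matrix $\widetilde Q=(Q_{kl}/\sqrt{\pi_k\pi_l})$ is positive semidefinite, with trace at most $C\kappa$ by Lemma 1. Let $r=\lceil\kappa/\tau^4\rceil$. By (5), $r\le1+n\tau^4$, and $r\le N$. Let $e_1,\dots,e_r$ be leading orthonormal eigenvectors of $\widetilde Q$, and set $z_{ik}=e_{ik}/\sqrt{\pi_k}$.

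All remaining eigenvalues are at most $C\tau^4$. The hypothesis says that $\sum_ke_{ik}\sqrt{\pi_k}(a_k-a_k')=0$ for $i\le r$. Expanding in an orthonormal basis of $\mathbf H$, we get
$$
\|a-a'\|_Q^2\le C\tau^4\sum_k\pi_k\|a_k-a_k'\|^2\le C\tau^4 .
$$
Apply Theorem 1. ∎

**Proof of Theorem 2.** The pair $(X,0)$ is a surrogate, so $D(X^*,\gamma^*)\le D(X,0)+\tau$. Theorem 1 holds for every surrogate, and in particular for the selected one. By the triangle inequality,
$$
\sup_wd(\widehat F,F_X)\le C\{\tau+D(X,0)+D(X^*,\gamma^*)\}\le C\{\tau+D(X,0)\}.
$$
It remains to prove that $\mathbb ED(X,0)\le C\tau$.

*Linear term.* We have $\widehat a-a=\sum_k(I_k-\pi_k)y_k$, where $y_k\in\mathbf H^N$ has $k$th component $a_k/\pi_k$ and all other components zero. By Lemma 1,
$$
\sum_k\pi_k\|y_k\|_Q^2\le b^2\sum_kQ_{kk}/\pi_k\le C\kappa/n .
$$
In the dense version, Lemma 2 and (5) give $\mathbb E\|\widehat a-a\|_Q\le C\sqrt{\Lambda\kappa/n}\le C\tau^4$. In the general version, $|\delta_k|\le\pi_k$, so $\|y_k\|_Q\le b$. Lemma 2 then gives
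$$
\mathbb E\|\widehat a-a\|_Q\le C\Big\{\sqrt{\frac{\kappa(1+K)}n}+\frac{1+K}{\sqrt n}\Big\}\le C\tau^4 .
$$

*Quadratic term.* Apply the second bound of Lemma 2 in $\mathbf H\otimes\mathbf H$ to $y_k=(1-\pi_k)a_k\otimes a_k$, with $\beta=b^2$ and $\sigma^2=nb^4$. By (1) and (5),
$$
\mathbb E\|\widehat\Gamma-\Gamma_X\|_\infty\le C\Big\{\sqrt{\frac{1+K}n}+\frac{1+K}n\Big\}\le\frac{C\tau^6}{\sqrt L}.
$$
Substituting both estimates in (2) completes the proof. ∎

**Proof of Corollary 2.** Let $\mathcal H(c)=\eta^{-1}\int_c^{c+\eta}F_X$. This is the distribution function of $\|T_X\|_w-\eta V$, and it is Lipschitz with constant $1/\eta$. Define $\widehat{\mathcal H}$ from $\widehat F$ in the same way, and put $\widehat d=d(\widehat F,F_X)$. Since $\int\{F_X(y+u)-F_X(y)\}\,dy=u$ for $u\ge0$,
$$
\|\widehat{\mathcal H}-\mathcal H\|_\infty\le\widehat d\,(1+1/\eta).
$$
By Theorem 2, $\widehat d/\eta\to0$ in probability, uniformly in $X$. Hence there is a deterministic sequence $u_N\to0$ such that $|\mathcal H(\widehat c)-(1-\alpha)|\le u_N$ with probability tending to one.

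On this event, $\widehat c$ lies between two deterministic numbers at which $\mathcal H$ equals $1-\alpha-u_N$ and $1-\alpha+u_N$. The band covers $\mu_N$ exactly when $\|T_X\|_w-\eta V\le\widehat c$, so its coverage is $1-\alpha+o(1)$.

For the width, note that $\widehat F(c)\le\widehat{\mathcal H}(c)\le\widehat F(c+\eta)$. Thus $\widehat c$ lies between the $(1-\alpha)$-quantile of $\widehat F$ minus $\eta$ and that quantile. On $\{\widehat d<\eta\}$, the quantile lies between $c_X(1-\alpha-\eta)-\eta$ and $c_X(1-\alpha+\eta)+\eta$. ∎

**Proof of Corollary 3.** Condition on the reconstructions. Then $\check X$ is a fixed element of $\mathcal X$, and Theorem 2 shows that $d(\widehat F,F_{\check X})\to0$ in probability.

Put $e_N^2=N^{-1}\sum_k\|\widehat X_k-X_k\|_{L^2}^2$. Projection onto a closed convex set is a contraction, so Lemma 2 gives, conditionally,
$$
\mathbb E\|T_{\check X}-T_X\|_{L^2}^2\le C\Lambda e_N^2,\qquad \mathbb E\|T_{\check X}-T_X\|^2\le C\Lambda .
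$$
Averaging over an interval of length $h\le1$ and using (1), we have $\|x\|_\infty\le h^{-1/2}\|x\|_{L^2}+Ch^\nu\|x\|$. Letting $N\to\infty$ and then $h\to0$ shows that $d(F_{\check X},F_X)\to0$ in probability.

By (A4), the actual normalized error is $T_X+o_P(1)$ in supremum norm. Both $T_X$ and its bootstrap version have bounded expected supremum norm. Replacing $w$ by $\widehat w$ therefore changes their weighted norms by $o_P(1)$.

Choose $\eta\to0$ so slowly that all these errors are $o_P(\eta)$. The proof of Corollary 2 then applies, because $\mathcal H$ is Lipschitz with constant $1/\eta$. ∎

**Proof of Theorem 3.** Write $f=f_N$, and let $J_k$ be the indicators of the supplement. Enumerate as $\lambda_1,\lambda_2,\dots$ the rational linear combinations of evaluations at rational times. Put $\varphi_X(\lambda)=\mathbb E\exp\{i\lambda(T_X)\}$.

*Estimation of $\varphi_X$.* Fix $\lambda$, and let constants depend on it and on the bound for $\Lambda$. The numbers $x_k=\lambda(a_k)$ satisfy $|x_k|\le C/\sqrt N$. Let $\xi_k=I_k^*-\pi_k$, where $I^*$ is a fresh draw from $p$, and put $\zeta_k=e^{i\xi_kx_k}$. Define
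$$
\widehat\varphi(\lambda)=\mathbb E_{I^*}\prod_k\Big\{1+\frac{J_k}f(\zeta_k-1)\Big\}.
$$
This uses only the curves in the supplement, and it is unbiased for $\varphi_X(\lambda)$.

Let primes refer to a second independent draw from $p$, and put $y_k=(1/f-1)(1-\overline{\zeta_k})(1-\zeta'_k)$. Taking the expectation over $J$ first,
$$
\mathbb E|\widehat\varphi-\varphi_X|^2
=\mathbb E\Big[\prod_k\zeta_k\overline{\zeta_k'}\,\Big\{\prod_k(1+y_k)-1\Big\}\Big]
\le\mathbb E\Big|\prod_k(1+y_k)-1\Big| .
$$
We have $|y_k|\le C/(fN)$. Comparing the product with $\exp(\sum_ky_k)$ gives
$$
\Big|\prod_k(1+y_k)-1\Big|\le e^{C/f}\Big(\sum_k|y_k|^2+\Big|\sum_ky_k\Big|\Big).
$$
Moreover, $y_k=(1/f-1)\{x_k^2\xi_k\xi_k'+O(N^{-3/2})\}$, and
$$
\mathbb E\Big(\sum_kx_k^2\xi_k\xi_k'\Big)^2=\sum_{k,l}x_k^2x_l^2(\mathbb E\xi_k\xi_l)^2\le\frac C{N^2}\operatorname{tr}(M^2)\le\frac{C\Lambda^2}N .
$$
Thus $\mathbb E|\widehat\varphi-\varphi_X|^2\le Cf^{-2}e^{C/f}N^{-1/2}$. This tends to zero uniformly in $X$, because $f\log N\to\infty$.

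*Choice of $X^*$.* Put
$$
\varrho(\varphi,\varphi')=\sum_j2^{-j}\min\{1,|\varphi(\lambda_j)-\varphi'(\lambda_j)|\},
$$
and let $X^*$ minimize $\varrho(\widehat\varphi,\varphi_{X'})$ over $X'\in\mathcal X$ to within $1/N$. Then
$$
\varrho(\varphi_{X^*},\varphi_X)\le2\varrho(\widehat\varphi,\varphi_X)+1/N,
$$
which tends to zero in mean, uniformly in $X$.

By Lemma 2, $\mathbb E\|T_{X'}\|^2$ is bounded uniformly in $N$ and $X'\in\mathcal X$. By (1) and the Arzelà–Ascoli theorem, the laws of all the $T_{X'}$ lie in one weakly compact set of probability measures on $C[0,1]$. On this set, $\varrho$ is weakly continuous and separates laws, so it is uniformly equivalent to the Prokhorov metric.

Finally, every map $x\mapsto\|x\|_w$ is $1$-Lipschitz in supremum norm. The Prokhorov distance therefore bounds $\sup_wd(F_{X^*},F_X)$. The assertion on bands follows as in Corollary 2. ∎

**Proof of Theorem 4.** In each part we construct two priors on populations of constant curves. The data have the same law under both priors. Under the first, $F_X$ always equals some $F_0$, and under the second it always equals some $F_1$. If $d(F_0,F_1)\ge2c$, the events $\{d(\widetilde F,F_0)<c\}$ and $\{d(\widetilde F,F_1)<c\}$ are disjoint. One of them has probability at most $1/2$, which proves inestimability.

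(a) Form $g=\lfloor N/(2m^2)\rfloor$ groups, each made of two clusters of $m$ units. Independently in each group, select one of the two clusters with equal probabilities. Select half of the remaining units by simple random sampling.

Each group contributes the eigenvalue $m$ to $M$, and the remaining block has eigenvalues at most $1$. Hence $\Lambda=m$, and
$$
K\le2mg\log2+\log(N+1)\le CN/m .
$$

Let $\sigma_1,\dots,\sigma_g$ be independent random signs, and give the value zero to all units outside the groups. Under the first prior, both clusters of group $j$ have the value $\sigma_j$. Under the second, they have the values $\sigma_j$ and $-\sigma_j$. In both cases the observed cluster values are independent signs, independent of the sample.

Under the first prior $T_X\equiv0$. Under the second, $\mu_N=0$ and $T_X$ is $m\sqrt{2/N}$ times a sum of $g$ independent signs, so its variance lies in $[1/2,1]$. The Paley–Zygmund inequality gives $\mathbb P(|T_X|\ge1/3)\ge3/16$. Hence $d(F_0,F_1)\ge3/16$.

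Under the common law of the data, a valid interval contains $\widehat\mu_N(0)$ with probability at least $1-\alpha$, by the first prior. It contains $0$ with probability at least $1-\alpha$, by the second. Its length is therefore at least $1/(3\sqrt n)$ with probability at least $3/16-2\alpha$. This holds on average over the first prior, and so for some population in its support.

(b) Identify $U$ with the field $\mathbb F_N$. Let $\mathcal C$ be the group, under coordinatewise multiplication, of the sign vectors
$$
\big((-1)^{\operatorname{Tr}P(k)}\big)_{k\in\mathbb F_N},\qquad P\in\mathbb F_N[x],\quad \deg P<r .
$$
The values of a uniformly random $P$ at $r$ distinct points are independent and uniform. Any $r$ coordinates of a uniform element of $\mathcal C$ are therefore independent signs.

Weil's bound [19, Theorem 5.38] states that $|\sum_k(-1)^{\operatorname{Tr}P(k)}|\le(e-1)\sqrt N$ when $P$ has odd degree $e$. Since $\operatorname{Tr}(x^2)=\operatorname{Tr}(x)$, every nonconstant element of $\mathcal C$ has a representative of odd degree less than $r$. Its coordinate sum is thus at most $r\sqrt N$ in absolute value. A uniform element of $\mathcal C$ is constant with probability at most $1/N$: given the other coefficients of $P$, at most one value of the linear coefficient makes it constant.

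For a sign vector $\zeta$, define a design by letting $\xi=2I-1$ be uniform on the coset $\zeta\mathcal C$. Any $r$ indicators are independent. For a population of signs $y$, we have $T_y=\sum_k\xi_ky_k/\sqrt{2N}$.

Under the first prior, let $y$ be uniform on $\zeta\mathcal C$. For each such $y$, the vector $\xi y$ is uniform on $\mathcal C$, so $F_0(r)\ge1-1/N$.

Under the second prior, let $y$ be uniform on $\mathcal C$. Then $\xi y$ is uniform on $\zeta\mathcal C$. If $\zeta$ were itself uniformly random, $\xi y$ would consist of independent signs. By the classical CLT, we can therefore fix $\zeta$ so that $F_1(r+1)\le1-c_r$ for large $N$, with $c_r>0$. Hence $d(F_0,F_1)\ge c_r/2$ for large $N$.

Given the sample, the map $y\mapsto\xi y$ carries the second prior to the first. It leaves every observed value unchanged, because $\xi_k=1$ for $k\in s$. The data thus have the same law under both priors. ∎

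## References

[1] Berger, Y.G. (1998). Rate of convergence to normal distribution for the Horvitz–Thompson estimator. *J. Statist. Plann. Inference* **67** 209–226.

[2] Bertail, P., Chautru, E. and Clémençon, S. (2017). Empirical processes in survey sampling with (conditional) Poisson designs. *Scand. J. Stat.* **44** 97–111.

[3] Boistard, H., Lopuhaä, H.P. and Ruiz-Gazen, A. (2017). Functional central limit theorems for single-stage sampling designs. *Ann. Statist.* **45** 1728–1758.

[4] Cardot, H., Degras, D. and Josserand, E. (2013). Confidence bands for Horvitz–Thompson estimators using sampled noisy functional data. *Bernoulli* **19** 2067–2097.

[5] Chatterjee, Sourav (2006). A generalization of the Lindeberg principle. *Ann. Probab.* **34** 2061–2076.

[6] Chatterjee, Sabyasachi, Dey, P.S. and Goswami, S. (2023). Central limit theorem for Gram–Schmidt random walk design. arXiv:2305.12512.

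[7] Chauvet, G. (2015). Martingale central-limit theorems for pivotal sampling. arXiv:1510.08895.

[8] Chen, J. (2026). Low-order inclusion probabilities do not determine asymptotic normality. arXiv:2610.09168.

[9] Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* **41** 2786–2819.

[10] Conti, P.L., Marella, D., Mecatti, F. and Andreis, F. (2020). A unified principled framework for resampling based on pseudo-populations: Asymptotic theory. *Bernoulli* **26** 1044–1069.

[11] Davezies, L., Hollard, G. and Vergara Merino, P. (2024). Revisiting randomization with the cube method. arXiv:2407.13613.

[12] Deville, J.-C. and Tillé, Y. (2005). Variance approximation under balanced sampling. *J. Statist. Plann. Inference* **128** 569–591.

[13] Di Nezza, E., Palatucci, G. and Valdinoci, E. (2012). Hitchhiker's guide to the fractional Sobolev spaces. *Bull. Sci. Math.* **136** 521–573.

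[14] Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. *Ann. Statist.* **12** 793–815.

[15] Eldan, R. (2020). Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. *Probab. Theory Related Fields* **176** 737–755.

[16] Fuller, W.A. (2009). Some design properties of a rejective sampling procedure. *Biometrika* **96** 933–944.

[17] Hájek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. *Ann. Math. Statist.* **35** 1491–1523.

[18] Li, X., Ding, P. and Rubin, D.B. (2018). Asymptotic theory of rerandomization in treatment–control experiments. *Proc. Natl. Acad. Sci. USA* **115** 9157–9162.

[19] Lidl, R. and Niederreiter, H. (1997). *Finite Fields*, 2nd ed. Cambridge Univ. Press.

[20] Montanari, A. (2008). Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* **19** 385–403.

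[21] Pinelis, I.F. and Sakhanenko, A.I. (1986). Remarks on inequalities for large deviation probabilities. *Theory Probab. Appl.* **30** 143–148.

[22] Tillé, Y. and Wilhelm, M. (2017). Probability sampling designs: Principles for choice of design and balancing. *Statist. Sci.* **32** 176–189.

[23] Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance and diverging number of covariates. *Ann. Statist.* **50** 3439–3465.

[24] Zahm, O., Cui, T., Law, K., Spantini, A. and Marzouk, Y. (2022). Certified dimension reduction in nonlinear Bayesian inverse problems. *Math. Comp.* **91** 1789–1835.
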